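\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pb}{\overline{\Phi}}

\begin{document}

\begin{center}
{\Large\bfseries Hochberg's procedure under arbitrary Gaussian correlation:
exact validity for two degrees of freedom, and a step-up rule for two-sided
normal tests}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}: Hochberg's step-up procedure is a standard way to
control the familywise error rate. Its known guarantees restrict the dependence
among the $p$-values, and two-sided tests built from correlated Gaussian data
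need not satisfy these restrictions. Whether the procedure remains valid for
such tests is a long-standing question. We settle it for chi-square statistics
with two degrees of freedom: the procedure is valid for every correlation
matrix, every number of hypotheses and every level. These statistics arise in
three-arm experiments with many outcomes and in the detection of signals with
unknown phase. The proof bounds the indicator of acceptance from below by an
average of products, and bounds each product using an extension of
\v{S}id\'ak's inequality to non-monotone functions. For two-sided normal tests,
which have one degree of freedom, we prove the same guarantee for a rule that
keeps Hochberg's first critical value and slightly reduces the others. In both
cases the critical values on the chi-square scale are the unadjusted critical
value plus $2\log s$, $s=1,2,\dots$.

\medskip
\noindent\textbf{Keywords}: Familywise error rate; Gaussian correlation
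inequality; Hochberg's procedure; Multivariate chi-square distribution;
Step-up test

\section{Introduction}

\subsection{Step-up testing and dependence}

An investigator who tests $m$ hypotheses often wants the familywise error rate
(FWER), the probability of rejecting at least one true hypothesis, to be at most
$\alpha$. The procedures of Holm (1979) and Hochberg (1988) both compare the
$s$th largest $p$-value with $\alpha/s$. Holm's starts from the smallest
$p$-value and stops at the first failure. Hochberg's starts from the largest
and, at the first success, rejects that hypothesis together with all the
remaining ones. It therefore rejects everything that Holm's does, and it rejects
all $m$ hypotheses whenever each is significant without adjustment.

The gain requires an assumption. Holm's procedure is valid under any dependence,
whereas Hochberg's is not (Romano and Shaikh, 2006). Hochberg's is valid whenever
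the inequality of Simes (1986) holds, in particular under multivariate total
positivity (Sarkar, 1998) or positive regression dependence (Benjamini and
Yekutieli, 2001). Tests that reject for a large absolute value, or a large sum
of squares, of correlated Gaussian variables can violate both conditions. Their
behavior in step-up procedures has been studied since Hochberg and Rom (1995)
and Samuel-Cahn (1996). The related conjecture for the false discovery rate was
recently disproved (Dobriban, 2026). For the Simes inequality with two-sided
normal tests, the strongest results we know require an unspecified small level,
three tests, or a sparse correlation matrix (Zhang, 2026).

\subsection{Our contribution}

We prove finite-sample guarantees with no restriction on the correlation matrix,
the number of tests or the level. We know of no earlier guarantee of this
generality for Hochberg's procedure with chi-square statistics of any degrees of
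freedom. Supplementary Material A discusses related work.

Section~\ref{sec:setup} sets up the problem and shows that positive regression
dependence fails in our model. Section~\ref{sec:two} treats two degrees of
freedom. We establish a product inequality for non-monotone functions
(Proposition~\ref{prop:product}), deduce a bound on the FWER of every step-up
procedure (Proposition~\ref{prop:stepup}), and conclude that Hochberg's
procedure is valid (Corollary~\ref{cor:hochberg}). Section~\ref{sec:one} treats
two-sided normal tests. There we prove validity for critical values slightly
smaller than Hochberg's (Proposition~\ref{prop:one}). We do not settle the
question for Hochberg's own critical values with one degree of freedom, or with
three or more, and we do not prove the Simes inequality.

\subsection{Application: many outcomes in a three-arm experiment}

Suppose that three arms are compared on $m$ outcomes. For each outcome, the usual
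test of equal means has two degrees of freedom. The outcomes may be correlated
in either direction, and their correlation matrix may be singular, as when a
total score is reported together with its components. Our main result shows that
Hochberg's procedure may replace Holm's without any assumption on this matrix.
Section~\ref{sec:app} gives the details.

\section{Notation and setup}\label{sec:setup}

\subsection{General setup and assumptions}

Hypothesis $H_i$ has test statistic $S_i$ and $p$-value $p_i$, $i=1,\dots,m$.
Suppose that $n\ge1$ hypotheses are true, and label them $1,\dots,n$. Nothing is
assumed about the statistics of the false hypotheses, or about their dependence
on the others. Write $\Phi$ and $\phi$ for the standard normal distribution
function and density, and $\Pb=1-\Phi$. We consider two models.

\begin{enumerate}
\item[A1] \textsf{Two degrees of freedom}: For $i\le n$, $S_i=2|Z_i|^2$ and
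$p_i=\exp(-S_i/2)$. Here $(Z_1,\dots,Z_n)$ is a centered, circularly symmetric
complex Gaussian vector whose covariance matrix $R$ has unit diagonal.
\item[A2] \textsf{One degree of freedom}: For $i\le n$, $S_i=X_i^2$ and
$p_i=2\Pb(|X_i|)$. Here $(X_1,\dots,X_n)\sim N(0,R)$ and $R$ has unit diagonal.
\end{enumerate}

In both models each null $p$-value is uniform on $(0,1)$, and $R$ is unknown and
may be singular. Model A1 includes the classical multivariate chi-square
distribution with two degrees of freedom (Krishnamoorthy and Parthasarathy,
1951): if $X$ and $X'$ are independent $N(0,R)$ vectors, then
$Z=(X+\mathrm{i}X')/\sqrt2$ gives $S_i=X_i^2+X_i'^2$.

For $J\subseteq\{1,\dots,n\}$, let $r_J$ be the principal minor of $R$ with
index set $J$, and let $r_\varnothing=1$. Hadamard's inequality gives
\begin{equation}\label{eq:hadamard}
0\le r_J\le 1 .
\end{equation}

\subsection{Step-up procedures and their acceptance regions}

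\begin{definition}
Let $1>t_1\ge\dots\ge t_m>0$, and let $p_{(1)}\le\dots\le p_{(m)}$ be the
ordered $p$-values. The step-up procedure with constants $(t_s)$ finds the
largest $r$ such that $p_{(r)}\le t_{m-r+1}$, and rejects the $r$ hypotheses
with the smallest $p$-values. If no such $r$ exists, it rejects nothing.
Hochberg's procedure has $t_s=\alpha/s$.
\end{definition}

Define
\[
A_n=\{u\in[0,1]^n:\ \text{for each } s\le n,\ \text{at least } s
\text{ coordinates of } u \text{ exceed } t_s\}.
\]
The following standard reduction removes the false hypotheses from the problem.
Its proof, and those of the later results, are collected in Supplementary
Material B.

\begin{lemma}\label{lem:reduce}
If $(p_1,\dots,p_n)\in A_n$, then no true hypothesis is rejected.
\end{lemma}

\subsection{Why do positive-dependence arguments not apply?}

Positive regression dependence requires that an event which is increasing in the
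$p$-values does not become more likely when one null $p$-value is known to be
small. This fails under A1 with three tests.

\begin{example}\label{ex:prds}
Let $A$ and $B$ be independent standard complex Gaussian variables, and put
\[
Z_1=(1-\delta^2)^{1/2}A+\delta B,\qquad Z_2=(1-\delta^2)^{1/2}A-\delta B,
\qquad Z_3=B .
\]
The event $D=\{\max(p_1,p_2)>e^{-1}\}$ is increasing in the $p$-values. Given
$B$, it says that $A$ lies in a union of two discs, with radii $1+O(\delta^2)$
and centers $\pm\delta B(1-\delta^2)^{-1/2}$. Integration in polar coordinates
gives
\[
\pr(D\mid B)=1-e^{-1}+\frac{4\delta|B|}{\pi e}+O\{\delta^2(1+|B|^2)\}.
\]
Since $p_3=e^{-|B|^2}$, it follows that $\pr(D\mid p_3\le1/2)>\pr(D)$ for all
small $\delta>0$.
\end{example}

\v{S}id\'ak's inequality holds for every $R$, but it concerns rectangles. The
region $A_n$ is a union of rectangles. Under independence, a single rectangle
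inside Hochberg's region has probability at most $\prod_{s\le n}(1-\alpha/s)$,
which is below $1-\alpha$ for $n\ge2$. We therefore need an inequality for a
wider class of product functions.

\section{Two degrees of freedom}\label{sec:two}

\subsection{A product inequality for non-monotone functions}

For a bounded measurable function $f$ on $(0,1]$, define its running mean
\[
\bar f(u)=\frac1u\int_0^u f(v)\,dv .
\]

\begin{lemma}\label{lem:identity}
Under A1, for any bounded measurable functions $f_1,\dots,f_n$,
\begin{equation}\label{eq:identity}
\sum_{J\subseteq\{1,\dots,n\}} r_J\;
\E\Big[\prod_{i\in J}\{f_i(p_i)-\bar f_i(p_i)\}
\prod_{i\notin J}\bar f_i(p_i)\Big]=\prod_{i=1}^n\int_0^1 f_i(u)\,du .
\end{equation}
\end{lemma}

If each $r_J$ is replaced by $1$, the left side of \eqref{eq:identity} becomes
$\E\prod_i f_i(p_i)$. Together with \eqref{eq:hadamard}, this yields the
inequality we need.

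\begin{proposition}\label{prop:product}
Assume A1. Let $f_1,\dots,f_n$ be bounded, measurable and nonnegative, with
$f_i\ge\bar f_i$ almost everywhere. Then
\[
\E\prod_{i=1}^n f_i(p_i)\ \ge\ \prod_{i=1}^n\int_0^1 f_i(u)\,du .
\]
\end{proposition}

\begin{remark}
A nondecreasing function satisfies $f\ge\bar f$, so
Proposition~\ref{prop:product} contains \v{S}id\'ak's inequality for model A1.
It also allows $f$ to rise to a high level and then fall, provided that it stays
above its running mean. The functions in the next subsection have this shape.
\end{remark}

\subsection{Averaging over the order of the tests}

A point belongs to $A_n$ exactly when its coordinates can be ordered so that the
$s$th exceeds $t_s$ for every $s$. A random ordering may miss the successful
ones. The next lemma shows that we may compensate by giving weight $s$ to a
coordinate that is placed in position $s$ and would have failed in every earlier
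position.

\begin{lemma}\label{lem:average}
Suppose that $0\le f_1(u)\le\one(u>t_1)$ and, for $s=2,\dots,n$,
\begin{equation}\label{eq:envelope}
0\le f_s(u)\le s\,\one(t_s<u\le t_{s-1})+\one(u>t_{s-1}).
\end{equation}
Then, for every $u\in[0,1]^n$,
\[
\frac1{n!}\sum_{\pi}\prod_{s=1}^n f_s(u_{\pi(s)})\ \le\ \one(u\in A_n),
\]
where the sum is over all permutations $\pi$ of $\{1,\dots,n\}$.
\end{lemma}

For Hochberg's constants, the upper bound in \eqref{eq:envelope} has integral
\[
s\Big(\frac{\alpha}{s-1}-\frac{\alpha}{s}\Big)+1-\frac{\alpha}{s-1}=1 .
\]
Thus the factors with $s\ge2$ cost nothing in Proposition~\ref{prop:product},
and only $f_1$, with integral $1-\alpha$, contributes a loss.

\subsection{The familywise error rate}

For general constants, put $\epsilon_1=t_1$ and
$\epsilon_s=\max\{s\,t_s-(s-1)t_{s-1},\,0\}$ for $s\ge2$. Note that
$\epsilon_s\le t_s<1$.

\begin{proposition}\label{prop:stepup}
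Under A1, the step-up procedure with constants $(t_s)$ satisfies
\[
\mathrm{FWER}\ \le\ 1-\prod_{s=1}^n(1-\epsilon_s).
\]
\end{proposition}

\begin{corollary}\label{cor:hochberg}
Under A1, Hochberg's procedure has $\mathrm{FWER}\le\alpha$ for every $m$, every
$\alpha\in(0,1)$, every matrix $R$ and every set of true hypotheses. Equality
holds when all hypotheses are true and all statistics coincide.
\end{corollary}

\begin{remark}
Equal constants $t_s=t$ give $\epsilon_s=t$, and Proposition~\ref{prop:stepup}
reduces to \v{S}id\'ak's bound $1-(1-t)^n$. The proposition also covers the
procedures between these two. For example, let
$t_s=\gamma\alpha/s+(1-\gamma)\alpha/m$ with $\gamma\in[0,1]$. Then
$\sum_{s\le m}\epsilon_s=\alpha$, so the FWER is at most $\alpha$.
\end{remark}

\section{One degree of freedom}\label{sec:one}

\subsection{A step-up rule with the same spacing}

Under A1, Hochberg's procedure compares the $s$th smallest statistic with
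$\chi^2_{2,1-\alpha}+2\log s$, where $\chi^2_{d,1-\alpha}$ is the $1-\alpha$
quantile of the chi-square distribution with $d$ degrees of freedom. The same
spacing is valid under A2. Let
\begin{equation}\label{eq:cs}
c=\Phi^{-1}(1-\alpha/2),\qquad c_s=(c^2+2\log s)^{1/2},\qquad t_s=2\Pb(c_s).
\end{equation}

\begin{proposition}\label{prop:one}
Under A2, the step-up procedure with constants \eqref{eq:cs} has
$\mathrm{FWER}\le\alpha$ for every $m$, every $\alpha\in(0,1)$, every matrix $R$
and every set of true hypotheses. Moreover,
\begin{equation}\label{eq:compare}
\frac{c}{c_s}\cdot\frac{\alpha}{s}\ \le\ t_s\ \le\ \frac{\alpha}{s}.
\end{equation}
\end{proposition}

\begin{remark}
The rule has $t_1=\alpha$, so it rejects all hypotheses when each is significant
without adjustment. By \eqref{eq:compare}, $st_s/\alpha\to1$ as $\alpha\to0$ for
each fixed $s$. For $s\ge2$, however, $t_s$ is smaller than $\alpha/s$, so this
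rule does not dominate Holm's procedure.
\end{remark}

\subsection{Projection onto a random box}

Lemma~\ref{lem:average} makes no distributional assumption, and we use it again.
Proposition~\ref{prop:product} is replaced by the following inequality. Put
$g_1(x)=\one(|x|<c)$ and
\[
g_s(x)=\one(|x|<c_{s-1})+s\,\one(c_{s-1}\le|x|<c_s),\qquad s\ge2 .
\]

\begin{lemma}\label{lem:projection}
If $X\sim N(0,R)$ and $R$ is an $n\times n$ correlation matrix, then
$\E\prod_{s=1}^n g_s(X_s)\ge1-\alpha$.
\end{lemma}

The proof projects $X$ onto a box that constrains coordinates $2,\dots,n$ and
has random side lengths. The projection is an odd contraction, so its first
coordinate lies in $[-c,c]$ with probability at least $1-\alpha$. The side
lengths are chosen so that the density of the projected vector is at most
$\prod_{s\ge2}g_s$ times the density of $X$.

\section{Application}\label{sec:app}

Let arm $a\in\{1,2,3\}$ contain $N_a$ independent subjects, whose $m$-dimensional
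outcomes have distribution $N(\mu_a,\Sigma)$. Suppose first that the variances
$\sigma_i^2=\Sigma_{ii}>0$ are known. The statistic for
$H_i:\mu_{1i}=\mu_{2i}=\mu_{3i}$ is
\[
S_i=\sigma_i^{-2}\sum_{a=1}^3N_a(\bar Y_{ai}-\bar Y_{\cdot i})^2 ,
\]
where $\bar Y_{ai}$ is the mean in arm $a$ and $\bar Y_{\cdot i}$ is the overall
mean. Choose orthonormal vectors $b,b'\in\mathbb{R}^3$ that are orthogonal to
$(N_1^{1/2},N_2^{1/2},N_3^{1/2})$, and put
\[
X_i=\sigma_i^{-1}\sum_a b_aN_a^{1/2}\bar Y_{ai},\qquad
X_i'=\sigma_i^{-1}\sum_a b_a'N_a^{1/2}\bar Y_{ai}.
\]
Then $S_i=X_i^2+X_i'^2$. The vectors $X$ and $X'$ are independent, and both have
the correlation matrix of the outcomes as their covariance matrix. Both $X_i$
and $X_i'$ have mean zero under $H_i$. Hence A1 holds, and
Corollary~\ref{cor:hochberg} applies.

With estimated variances the guarantee is asymptotic. For fixed $m$, suppose
that the null statistics converge jointly in distribution to a law satisfying
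A1. The boundary of $A_n$ has limiting probability zero, so the upper limit of
the FWER is at most $\alpha$.

Model A1 also holds when circular complex Gaussian noise with known covariance
is passed through a bank of linear filters, and each squared output is
standardized. Examples include matched filters for signals of unknown phase, and
periodogram ordinates on an arbitrarily fine frequency grid.
Table~\ref{tab:const} lists the constants for both models.

\begin{table}[ht]
\centering
\caption{Critical values at $\alpha=0.05$. Both procedures are valid for every
correlation matrix.}\label{tab:const}
\medskip
\begin{tabular}{llccccc}
\toprule
 & $s$ & 1 & 2 & 3 & 5 & 10\\
\midrule
Two degrees of freedom & chi-square scale & 5.99 & 7.38 & 8.19 & 9.21 & 10.60\\
 & $t_s=\alpha/s$ & 0.0500 & 0.0250 & 0.0167 & 0.0100 & 0.0050\\
One degree of freedom & chi-square scale & 3.84 & 5.23 & 6.04 & 7.06 & 8.45\\
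 & $t_s=2\Pb(c_s)$ & 0.0500 & 0.0222 & 0.0140 & 0.0079 & 0.0037\\
\bottomrule
\end{tabular}
\end{table}

\section*{Supplementary Material A: Literature Review}

Hochberg (1988) derived his procedure from the Simes inequality, and most later
guarantees follow the same route. Samuel-Cahn (1996) and Hochberg and Rom (1995)
studied correlated normal tests, including the two-sided bivariate case. Sarkar
(1998) and Benjamini and Yekutieli (2001) obtained general results under
positive dependence. Example~\ref{ex:prds} shows that these do not cover A1.
Romano and Shaikh (2006) determined how far step-up constants must be scaled down
under arbitrary dependence. Gou and Tamhane (2018) studied Hochberg's procedure
under specified forms of negative dependence.

The closest work on unrestricted Gaussian correlation is Zhang (2026), which
concerns the Simes test under A2. It proves validity for each fixed number of
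tests at levels below an unspecified cutoff, and for three tests at levels near
$0.05$ by a computer-assisted argument. It also treats large numbers of tests
with sparse or block correlation. Where those results apply, they concern a more
powerful test than ours. Our results instead hold for all numbers of tests,
levels and correlation matrices at once. The counterexamples of Dobriban (2026)
and Lei (2026) concern the false discovery rate in the presence of false
hypotheses, and do not conflict with our results.

Proposition~\ref{prop:product} extends the two-degree-of-freedom case of the
inequalities of \v{S}id\'ak (1967), Khatri (1967) and Royen (2014), which apply
to monotone functions of the squared norms. The expansion of a Laplace transform
in principal minors is central to Royen's proof, and we borrow it.
Lemma~\ref{lem:identity} is an elementary form of the cancellation between a
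complex Gaussian integral and a determinant that underlies supersymmetric
dimensional reduction (Parisi and Sourlas, 1979; Brydges and Imbrie, 2003). We
make no claim to that identity. The new step is to apply it to non-monotone
factors and to combine these through Lemma~\ref{lem:average}. Other inequalities
for complex Gaussian vectors include those of Barthe and Cordero-Erausquin (2022)
for plurisubharmonic functions, and of Ding and Anantharam (2025) for permanental
vectors.

The proof of Lemma~\ref{lem:projection} uses two classical tools. One is the
decomposition of space according to the face of a polyhedron that contains the
nearest point; see, for example, Naiman and Wynn (1997). The other is the
Gaussian isoperimetric inequality (Borell, 1975; Sudakov and Tsirelson, 1978),
in the following form. If $G$ is a standard Gaussian vector, and $h$ is
$1$-Lipschitz with $h(G)$ having median $M$, then
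\begin{equation}\label{eq:iso}
\pr\{h(G)>M+x\}\le\Pb(x)\qquad(x\ge0).
\end{equation}

\section*{Supplementary Material B: Proofs}

\subsection*{B.1: Proof of Lemma~\ref{lem:reduce}}

Suppose that $r$ hypotheses are rejected and that $v\ge1$ of them are true. The
other $n-v$ true hypotheses are among the $m-r$ that are not rejected. Hence
$s=n-v+1$ satisfies $1\le s\le n$ and $s\le m-r+1$. Every rejected $p$-value is
at most $t_{m-r+1}\le t_s$. Therefore at most $n-v=s-1$ null $p$-values exceed
$t_s$, and $(p_1,\dots,p_n)\notin A_n$. \qed

\subsection*{B.2: Proof of Lemma~\ref{lem:identity}}

Let $K=\mathrm{diag}(k_1,\dots,k_n)$, where the $k_i$ are nonnegative integers.
Write $Z=R^{1/2}\xi$, where $\xi$ is a standard complex Gaussian vector.
Diagonalizing the Hermitian matrix $R^{1/2}KR^{1/2}$ gives
\[
\E\prod_i p_i^{k_i}=\E\exp(-\xi^*R^{1/2}KR^{1/2}\xi)=\frac1{\det(I+RK)} .
\]
The expansion of the determinant in principal minors is
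\[
\det(I+RK)=\sum_J r_J\prod_{i\in J}k_i .
\]

Take $f_i(u)=u^{k_i}$. Then $\bar f_i(u)=u^{k_i}/(k_i+1)$ and
$f_i-\bar f_i=k_i\bar f_i$. The left side of \eqref{eq:identity} equals
\[
\Big(\sum_J r_J\prod_{i\in J}k_i\Big)\,
\frac{\E\prod_i p_i^{k_i}}{\prod_i(k_i+1)}=\prod_i\frac1{k_i+1},
\]
which is the right side. Both sides of \eqref{eq:identity} are linear in each
$f_i$, so the identity holds for all polynomials.

Now let $f_i$ be bounded and measurable. Its moving averages are continuous and
uniformly bounded, and they converge to $f_i$ almost everywhere. By the
Weierstrass theorem, there are therefore uniformly bounded polynomials
$f_{i,l}$ that converge to $f_i$ almost everywhere as $l\to\infty$. Their running
means are uniformly bounded, and converge to $\bar f_i$ at every point of
$(0,1]$. Since $p_i$ is uniform, $f_{i,l}(p_i)\to f_i(p_i)$ almost surely, even
when $R$ is singular. Dominated convergence gives \eqref{eq:identity}. \qed

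\subsection*{B.3: Proof of Proposition~\ref{prop:product}}

Write $f_i=(f_i-\bar f_i)+\bar f_i$, expand the product, and subtract
\eqref{eq:identity}. This gives
\[
\E\prod_i f_i(p_i)-\prod_i\int_0^1f_i
=\sum_J(1-r_J)\,\E\Big[\prod_{i\in J}\{f_i(p_i)-\bar f_i(p_i)\}
\prod_{i\notin J}\bar f_i(p_i)\Big].
\]
By assumption, every factor inside the expectations is almost surely
nonnegative. By \eqref{eq:hadamard}, $1-r_J\ge0$. \qed

\subsection*{B.4: Proof of Lemma~\ref{lem:average}}

Fix $u$. For $B\subseteq\{1,\dots,n\}$ with $|B|=s\ge1$, let $W(B)$ be the
average of $\prod_{l=1}^s f_l(u_{\pi(l)})$ over all bijections
$\pi:\{1,\dots,s\}\to B$. We must show that
$W(\{1,\dots,n\})\le\one(u\in A_n)$.

Each $f_l$ vanishes on $[0,t_l]$, and the constants $t_l$ are nonincreasing.
This has two consequences. First,
\begin{equation}\label{eq:vanish}
W(B)=0\quad\text{if } u_j\le t_{|B|}\text{ for some } j\in B .
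\end{equation}
Second, if $\prod_{l=1}^n f_l(u_{\pi(l)})>0$ for some $\pi$, then
$u_{\pi(1)},\dots,u_{\pi(s)}$ all exceed $t_s$, for every $s$. Hence
$W(\{1,\dots,n\})=0$ when $u\notin A_n$.

It remains to prove that $W(B)\le1$, which we do by induction on $s=|B|$. The
case $s=1$ is immediate. For $s\ge2$, grouping the bijections by the value of
$\pi(s)$ gives
\[
W(B)=\frac1s\sum_{j\in B}f_s(u_j)\,W(B\setminus\{j\}).
\]
Let $L=\{j\in B:u_j\le t_{s-1}\}$. By \eqref{eq:vanish}, the $j$th term is zero
unless $L\subseteq\{j\}$. There are three cases.
\begin{enumerate}
\item If $L$ is empty, then $f_s(u_j)\le1$ for every $j\in B$, so each of the
$s$ terms is at most $1$.
\item If $|L|=1$, then at most one term is nonzero, and it is at most $s$.
\item If $|L|\ge2$, then every term is zero.
\end{enumerate}
In each case $W(B)\le1$. \qed

\subsection*{B.5: Proofs of Proposition~\ref{prop:stepup} and
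Corollary~\ref{cor:hochberg}}

If $s=1$ or $t_s=t_{s-1}$, let $f_s(u)=\one(u>t_s)$. This function is
nondecreasing, and its integral is $1-t_s=1-\epsilon_s$.

Otherwise, let
\[
f_s(u)=h_s\one(t_s<u\le t_{s-1})+\one(u>t_{s-1}),\qquad
h_s=\min\Big(s,\ \frac{t_{s-1}}{t_{s-1}-t_s}\Big).
\]
Then $t_{s-1}-h_s(t_{s-1}-t_s)=\epsilon_s$. Consequently
$\int_0^1f_s=1-\epsilon_s$ and
\[
\bar f_s(u)=
\begin{cases}
0, & u\le t_s,\\
h_s(1-t_s/u), & t_s<u\le t_{s-1},\\
1-\epsilon_s/u, & u>t_{s-1}.
\end{cases}
\]
On each of these three intervals, $\bar f_s\le f_s$.

The functions $f_1,\dots,f_n$ therefore satisfy the hypotheses of both
Lemma~\ref{lem:average} and Proposition~\ref{prop:product}. Model A1 is preserved
when the coordinates are permuted. Hence, by Lemma~\ref{lem:reduce},
\[
1-\mathrm{FWER}\ \ge\ \pr\{(p_1,\dots,p_n)\in A_n\}
\ \ge\ \frac1{n!}\sum_\pi\E\prod_{s=1}^n f_s(p_{\pi(s)})
\ \ge\ \prod_{s=1}^n(1-\epsilon_s).
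\]

For Hochberg's constants, $\epsilon_1=\alpha$ and $\epsilon_s=0$ for $s\ge2$, so
the FWER is at most $\alpha$. If all hypotheses are true and have the same
$p$-value, the procedure rejects exactly when that $p$-value is at most
$\alpha$. This has probability $\alpha$. \qed

\subsection*{B.6: Proof of Lemma~\ref{lem:projection}}

The case $n=1$ is immediate, so let $n\ge2$. The function $\prod_s g_s(x_s)$ is
bounded, and it is continuous outside finitely many hyperplanes of the form
$\{x_i=\pm c_s\}$. These have probability zero for every correlation matrix.
Replacing $R$ by $(1-\delta)R+\delta I$ and letting $\delta\to0$, we may
therefore assume that $R$ is nonsingular. Write $\phi_R$ for the density of $X$,
and put $\|x\|^2=x^TR^{-1}x$.

\emph{Step 1: a lower bound.} Fix positive numbers $\tau_2,\dots,\tau_n$. Let
$\Pi x$ be the point nearest to $x$, in the norm $\|\cdot\|$, of the box
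\[
\{y\in\mathbb{R}^n:\ |y_s|\le\tau_s,\ s=2,\dots,n\}.
\]
The box is closed, convex and symmetric, so $\Pi$ is odd and is $1$-Lipschitz in
this norm. The Cauchy--Schwarz inequality gives
$|y_1|\le R_{11}^{1/2}\|y\|=\|y\|$ for every $y$. Thus
$h(z)=(\Pi R^{1/2}z)_1$ is odd and is $1$-Lipschitz in the Euclidean norm. For a
standard Gaussian vector $G$, the variable $h(G)$ is symmetric and so has median
zero. Applying \eqref{eq:iso} to $h$ and $-h$ gives
\begin{equation}\label{eq:lower}
\pr\{|(\Pi X)_1|\le c\}\ \ge\ 1-2\Pb(c)=1-\alpha .
\end{equation}

\emph{Step 2: an upper bound.} The optimality conditions for $y=\Pi x$ state
that $x=y+R\eta$, where $\eta_1=0$ and where $\eta_s\ne0$ implies
$y_s=\mathrm{sign}(\eta_s)\tau_s$. Let $J\subseteq\{2,\dots,n\}$ be the support
of $\eta$. For $s\in J$, write $\eta_s=\sigma_s\lambda_s$ with $\sigma_s=\pm1$
and $\lambda_s>0$. If $|y_1|\le c$, then $y$ belongs to
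\[
F_{J,\sigma}=\{y:\ |y_1|\le c;\ \ y_s=\sigma_s\tau_s\ (s\in J);\ \
|y_s|\le\tau_s\ (s\notin J,\ s\ge2)\}.
\]
For fixed $(J,\sigma)$, the map $(y_{J^c},\lambda)\mapsto x$ is affine, and is
given by
\[
x_J=y_J+R_{JJ}\eta_J,\qquad x_{J^c}=y_{J^c}+R_{J^cJ}\eta_J .
\]
Its Jacobian has absolute value $r_J\le1$. Moreover,
\[
\|x\|^2=\|y\|^2+2\eta^Ty+\eta^TR\eta\ \ge\ \|y\|^2+2\sum_{s\in J}\lambda_s\tau_s ,
\]
so $\phi_R(x)\le\phi_R(y)\exp(-\sum_{s\in J}\lambda_s\tau_s)$. Integrating over
$\lambda\in(0,\infty)^J$ and summing over $(J,\sigma)$, we obtain
\begin{equation}\label{eq:upper}
\pr\{|(\Pi X)_1|\le c\}\ \le\ \sum_{J}\sum_{\sigma}
\Big(\prod_{s\in J}\frac1{\tau_s}\Big)\int_{F_{J,\sigma}}\phi_R(y)\,dy_{J^c}.
\end{equation}

\emph{Step 3: random side lengths.} Let $\tau_2,\dots,\tau_n$ be independent,
with densities
\[
\nu_s(x)=s\,x\,e^{(x^2-c_s^2)/2}\,\one(c_{s-1}\le x\le c_s).
\]
Each integrates to $s\{1-(s-1)/s\}=1$. The survival function
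$\psi_s(x)=\pr(\tau_s\ge x)$ equals $1$ for $x\le c_{s-1}$, equals
$s\{1-e^{(x^2-c_s^2)/2}\}$ on $[c_{s-1},c_s]$, and equals $0$ for $x\ge c_s$.
Hence
\begin{equation}\label{eq:gs}
\psi_s(|x|)+\nu_s(|x|)/|x|=g_s(x)\quad\text{for almost every } x .
\end{equation}

Average the right side of \eqref{eq:upper} over $\tau$. For $s\in J$, the sum
over $\sigma_s$ and the integral over $\tau_s$ combine into an integral over
$y_s\in\mathbb{R}$ with weight $\nu_s(|y_s|)/|y_s|$. For $s\notin J$ with
$s\ge2$, the constraint $|y_s|\le\tau_s$ averages to $\psi_s(|y_s|)$. Summing
over $J$, and using \eqref{eq:lower} and \eqref{eq:gs}, we conclude that
\[
1-\alpha\ \le\ \int\one(|y_1|\le c)\prod_{s=2}^n
\Big\{\psi_s(|y_s|)+\frac{\nu_s(|y_s|)}{|y_s|}\Big\}\phi_R(y)\,dy
=\E\prod_{s=1}^n g_s(X_s).
\]
\qed

\subsection*{B.7: Proof of Proposition~\ref{prop:one}}

With the constants \eqref{eq:cs}, $p_i>t_s$ holds exactly when $|X_i|<c_s$. Let
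$f_1(u)=\one(u>t_1)$, and for $s\ge2$ let $f_s$ be the upper bound in
\eqref{eq:envelope}. Then $f_s(p_i)=g_s(X_i)$. Lemmas~\ref{lem:reduce},
\ref{lem:average} and \ref{lem:projection} give
\[
1-\mathrm{FWER}\ \ge\ \frac1{n!}\sum_\pi\E\prod_{s=1}^n g_s(X_{\pi(s)})
\ \ge\ 1-\alpha .
\]

For \eqref{eq:compare}, let $\kappa(x)=\Pb(x)/\phi(x)$. Since
$\phi(c_s)=\phi(c)/s$, we have $t_s=(\alpha/s)\,\kappa(c_s)/\kappa(c)$. The
representations
\[
\kappa(x)=\int_0^\infty e^{-xv-v^2/2}\,dv,\qquad
x\kappa(x)=\int_0^\infty e^{-v-v^2/(2x^2)}\,dv
\]
show that, on $(0,\infty)$, $\kappa(x)$ is decreasing and $x\kappa(x)$ is
increasing. Therefore $c/c_s\le\kappa(c_s)/\kappa(c)\le1$. \qed

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Barthe, F. and Cordero-Erausquin, D. (2022). A Gaussian correlation inequality
for plurisubharmonic functions. arXiv:2207.03847.

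Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate
in multiple testing under dependency. \emph{Ann. Statist.} 29, 1165--1188.

Borell, C. (1975). The Brunn--Minkowski inequality in Gauss space.
\emph{Invent. Math.} 30, 207--216.

Brydges, D. C. and Imbrie, J. Z. (2003). Branched polymers and dimensional
reduction. \emph{Ann. of Math.} 158, 1019--1039.

Ding, Q. and Anantharam, V. (2025). The density formula approach for
non-reversible isomorphism theorems, with applications. arXiv:2503.12859.

Dobriban, E. (2026). The Benjamini--Hochberg procedure can fail to control the
FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.

Gou, J. and Tamhane, A. C. (2018). Hochberg procedure under negative dependence.
\emph{Statist. Sinica} 28, 339--362.

Hochberg, Y. (1988). A sharper Bonferroni procedure for multiple tests of
significance. \emph{Biometrika} 75, 800--802.

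Hochberg, Y. and Rom, D. (1995). Extensions of multiple testing procedures based
on Simes' test. \emph{J. Statist. Plann. Inference} 48, 141--152.

Holm, S. (1979). A simple sequentially rejective multiple test procedure.
\emph{Scand. J. Statist.} 6, 65--70.

Khatri, C. G. (1967). On certain inequalities for normal distributions and their
applications to simultaneous confidence bounds. \emph{Ann. Math. Statist.} 38,
1853--1867.

Krishnamoorthy, A. S. and Parthasarathy, M. (1951). A multivariate gamma-type
distribution. \emph{Ann. Math. Statist.} 22, 549--557.

Lei, L. (2026). How much can Gaussian dependence inflate the Benjamini--Hochberg
procedure's FDR? arXiv:2607.14812.

Naiman, D. Q. and Wynn, H. P. (1997). Abstract tubes, improved
inclusion--exclusion identities and inequalities and importance sampling.
\emph{Ann. Statist.} 25, 1954--1983.

Parisi, G. and Sourlas, N. (1979). Random magnetic fields, supersymmetry, and
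negative dimensions. \emph{Phys. Rev. Lett.} 43, 744--745.

Romano, J. P. and Shaikh, A. M. (2006). Stepup procedures for control of
generalizations of the familywise error rate. \emph{Ann. Statist.} 34,
1850--1873.

Royen, T. (2014). A simple proof of the Gaussian correlation conjecture extended
to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.} 48,
139--145.

Samuel-Cahn, E. (1996). Is the Simes improved Bonferroni procedure conservative?
\emph{Biometrika} 83, 928--933.

Sarkar, S. K. (1998). Some probability inequalities for ordered MTP$_2$ random
variables: a proof of the Simes conjecture. \emph{Ann. Statist.} 26, 494--504.

\v{S}id\'ak, Z. (1967). Rectangular confidence regions for the means of
multivariate normal distributions. \emph{J. Amer. Statist. Assoc.} 62, 626--633.

Simes, R. J. (1986). An improved Bonferroni procedure for multiple tests of
significance. \emph{Biometrika} 73, 751--754.

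Sudakov, V. N. and Tsirelson, B. S. (1978). Extremal properties of half-spaces
for spherically invariant measures. \emph{J. Soviet Math.} 9, 9--18.

Zhang, X. (2026). Exact Simes inequalities for two-sided Gaussian tests.
arXiv:2611.02513.

\endgroup
\end{document}
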